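# A short proof of the Gaussian approximation for high-dimensional trimmed means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resende proved a Gaussian approximation for the maximum of $d$ trimmed means under $p>2$ moments and adversarial contamination. The known proofs import a central limit theorem for rectangles, a Gaussian comparison inequality and Nazarov's inequality. We give a short proof that imports none of these. Its core is a second-order Lindeberg argument for *expected* maxima, in which log-concavity replaces the usual bounds on higher derivatives. We obtain a slightly stronger theorem, with explicit constants and no regularity condition.

## 1. Introduction

### The theorem

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$, with mean $\mu$, covariance $\Sigma$ and variances $\sigma_j^2=\Sigma_{jj}>0$. The matrix $\Sigma$ may be singular. In the notation of [1], $X_{ij}$ is the value of the $j$th function of the class at the $i$th sample point.

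We observe random vectors $\tilde X_1,\dots,\tilde X_n$, which are arbitrary except that $\tilde X_i\ne X_i$ for at most $m=\lfloor\varepsilon n\rfloor$ indices. Put

$$L=\ln(nd),\qquad t=\max(m,\lceil L\rceil),\qquad k=m+t.$$

As in [1], assume $nd\ge3$ and $k<n/2$. Then $L>1$, $t\ge2$ and $n\ge5$. Sort each coordinate of the observed sample separately and set

$$T_j=\sqrt n\,\Big(\frac1{n-2k}\sum_{i=k+1}^{n-k}\tilde X_{(i)j}-\mu_j\Big).$$

Let $Z\sim N(0,\Sigma)$ and $\underline\sigma=\min_j\sigma_j$. Suppose that $\nu_p=\max_j\|X_{1j}-\mu_j\|_{L^p}$ is finite for some $p\in(2,\infty)$.

The main result of Resende [1, Theorem 2.1] states that if $\nu_p^2(k/n)^{1-2/p}\le\underline\sigma^2/8$, then the Kolmogorov distance $\varrho$ between $\max_jT_j$ and $\max_jZ_j$ satisfies

$$\varrho\le c_1\sqrt{\nu_p}\Big(\frac{L^{5-2/p}}{n^{1-2/p}}\Big)^{1/4}+c_2\nu_p\Big[\varepsilon^{1-1/p}\sqrt{nL}+\Big(\frac{L^{3-2/p}}{n^{1-2/p}}\Big)^{1/2}\Big]+\frac1n. \tag{1}$$

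Here $c_1$ depends only on $\nu_2$ and $\underline\sigma$, and $c_2\ge1/\underline\sigma$ depends only on $\underline\sigma$.

We prove the following. Inequalities between vectors are coordinatewise.

**Theorem 1.** *Let $\kappa=\max_j\|X_{1j}-\mu_j\|_{L^p}/\sigma_j$. For every $y\in\mathbb R^d$,*

$$|\mathbb P(T\le y)-\mathbb P(Z\le y)|\le35\sqrt\kappa\,\Big(\frac{L^{3-2/p}\ln^2n}{n^{1-2/p}}\Big)^{1/4}+50\,\kappa\,\varepsilon^{1-1/p}\sqrt{nL}.$$

Take $y=(\lambda,\dots,\lambda)$ and use $\kappa\le\nu_p/\underline\sigma$ and $\ln n\le L$. This gives (1) for the same estimator, with $c_1=35/\sqrt{\underline\sigma}$ and $c_2=50/\underline\sigma$, and without the regularity condition.

For fixed $\kappa$, $\varepsilon=0$ and $\ln d\asymp n^a$, our bound tends to zero when $a<\frac{p-2}{3p-2}$. The bound (1) requires $a<\frac{p-2}{5p-2}$.

### Previous proofs

Resende compares the trimmed mean with a mean of clipped variables, following [8, 9]. He then applies the central limit theorem and the Gaussian comparison inequality of Chernozhukov, Chetverikov, Kato and Koike [3], and Nazarov's inequality [10]. Kock and Preinerstorfer [2] first obtained the rate in (1), for their winsorized and trimmed means and over all rectangles. They clip at population quantiles and use the same three tools.

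Most of the difficulty lies in the imported central limit theorem. Theorem 2.1 of [3] is proved by an iterated randomized Lindeberg method, Stein kernels and an auxiliary bootstrap. The shortest route to its rate that I know combines Slepian interpolation with exchangeable pairs; see [3, Theorem 2.5], [7], and the self-contained version in [4, Theorem 2(ii)]. That route needs a fourth-order expansion of a smoothed indicator, boundary estimates along the interpolation, and control of an empirical covariance matrix.

Faster rates for sums were obtained in 2026 by Gao and Zhang [5], by Lopes and Masini [6], and in [4], with considerably more elaborate proofs. The bound in [4] is sharp up to logarithms and is stronger than the bound for sums used below. I claim no record for the rate.

### What is new

We first compare expected maxima (Proposition 2), and then recover probabilities as difference quotients of expected maxima.

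Expected maxima are easier because the gradient of a smoothed maximum is a probability vector with log-concave entries. Log-concavity bounds the Taylor remainder of each entry from above. The remainders sum to zero, so this also bounds the sum of their absolute values. The resulting quantity is controlled by the entropy of the probability vector, which is at most the logarithm of the dimension.

| Ingredient in [1] | Here |
|---|---|
| Central limit theorem for rectangles (cited) | One second-order Lindeberg argument, §2 |
| Gaussian comparison inequality (cited) and covariance estimates | A union bound |
| Lower bound on the clipped variances | Not needed |
| Bounding lemma (cited) and Bennett's inequality | A direct count |
| Nazarov's inequality (cited) | Proved in §3 and applied only to $Z$ |

Apart from textbook facts such as Jensen's inequality and Gaussian integration by parts, we use one classical result.

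**Prékopa's theorem** [11]. *If $H:\mathbb R^N\times\mathbb R^N\to(0,\infty)$ is log-concave and integrable in its second argument, then $x\mapsto\int H(x,z)\,dz$ is log-concave.*

Several ideas are borrowed. Clipping comes from [1, 8, 9]. Lindeberg's method with log-sum-exp smoothing appears in Chatterjee [12], and using the accumulated Gaussian summands for further smoothing is classical [13]. The monotonicity argument in §3 is adapted from [14]. Convexity also enters [5], through convex winner cells, and [6], through log-concave facet measures and a quantity resembling Fisher information. To my knowledge, the argument of §2 and its use for (1) are new.

## 2. Expected maxima

**Proposition 2.** *Let $n\ge5$ and $N\ge2$. Let $\xi_1,\dots,\xi_n$ be i.i.d. centered vectors in $\mathbb R^N$ with $\|\xi_i\|_\infty\le B$. Let $S=\sum_i\xi_i$, and let $W$ be a centered Gaussian vector with the covariance of $S$. For every $a\in\mathbb R^N$,*

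$$\big|\mathbb E\max_j(a_j+S_j)-\mathbb E\max_j(a_j+W_j)\big|\le10\,B\ln N\ln n.$$

*Proof.* By scaling, take $B=1/2$. Write $\xi=\xi_1$ and $\operatorname{Cov}\xi=AA^\top$. Let $G=Ag$, where $g$ is standard Gaussian in $\mathbb R^N$.

Since $\operatorname{Var}G_j\le1/4$, we have $\mathbb Ee^{G_j^2}\le\sqrt2$. Jensen's inequality and $\frac32\ln N\ge1$ give

$$\mathbb E\|G\|_\infty^2\le\ln(\sqrt2N)\le\tfrac32\ln N,\qquad \mathbb E\|G\|_\infty\le\tfrac32\ln N. \tag{2}$$

Define

$$F(x)=\ln\sum_je^{x_j},\qquad \pi_j(x)=\partial_jF(x)=e^{x_j-F(x)},\qquad u_s(x)=\mathbb EF(x+\sqrt s\,G).$$

The derivatives of $F$ are bounded, so we may differentiate under the expectation. Fix $x\in\mathbb R^N$ and $s\ge1$. Steps 1–3 show that

$$|\mathbb Eu_s(x+\xi)-u_{s+1}(x)|\le\frac{2\ln N}{s}. \tag{3}$$

**Step 1: the Taylor remainder.** The functions $w_j=\partial_ju_s=\mathbb E\pi_j(\,\cdot+\sqrt s\,Ag)$ are positive and sum to $1$. Each $\pi_j$ is log-concave, because $F$ is convex. The Gaussian density is also log-concave, so each $w_j$ is log-concave by Prékopa's theorem.

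Let $\|v\|_\infty\le1/2$. For $0\le\theta\le1$ put

$$\ell_j=\frac{v\cdot\nabla w_j(x)}{w_j(x)},\qquad R_j(\theta)=w_j(x+\theta v)-w_j(x)-\theta\,v\cdot\nabla w_j(x).$$

We have $|\ell_j|\le1$, since $|v\cdot\nabla\pi_j|=\pi_j\,|v_j-v\cdot\pi|\le\pi_j$. The concave function $\ln w_j$ lies below its tangent plane at $x$, so

$$R_j(\theta)\le w_j(x)\,(e^{\theta\ell_j}-1-\theta\ell_j)\le\theta^2w_j(x)\ell_j^2.$$

Also $\sum_jR_j(\theta)=0$, because $\sum_jw_j\equiv1$. Hence

$$\sum_j|R_j(\theta)|=2\sum_jR_j(\theta)_+\le2\theta^2\sum_jw_j(x)\ell_j^2.$$

It follows that

$$\Big|u_s(x+v)-u_s(x)-v\cdot\nabla u_s(x)-\tfrac12v^\top\nabla^2u_s(x)v\Big|=\Big|\int_0^1\sum_jv_jR_j(\theta)\,d\theta\Big|\le\frac13\sum_jw_j(x)\ell_j^2. \tag{4}$$

**Step 2: entropy.** Reweight the law of $g$ by the probability density $\pi_j(x+\sqrt s\,Ag)/w_j(x)$. Let $\alpha_j$ be the mean of $g$ under this new law. Gaussian integration by parts gives

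$$\alpha_j=\sqrt s\,A^\top\nabla w_j(x)/w_j(x).$$

By Jensen's inequality for the new law, and since $\pi_j\le1$,

$$e^{|\alpha_j|^2}\le\frac{\mathbb E\big[e^{\alpha_j\cdot g}\,\pi_j(x+\sqrt s\,Ag)\big]}{w_j(x)}\le\frac{e^{|\alpha_j|^2/2}}{w_j(x)}.$$

Thus $|\alpha_j|^2\le2\ln(1/w_j(x))$. For $v=\xi$ we have $\mathbb E\ell_j^2=|\alpha_j|^2/s$, and therefore

$$\mathbb E\sum_jw_j(x)\ell_j^2\le\frac2s\sum_jw_j(x)\ln\frac1{w_j(x)}\le\frac{2\ln N}s.$$

Now average (4) over $v=\xi$. Use $\mathbb E\xi=0$ and the heat equation $\partial_su_s=\frac12\operatorname{tr}(AA^\top\nabla^2u_s)$ to get

$$|\mathbb Eu_s(x+\xi)-u_s(x)-\partial_su_s(x)|\le\frac{2\ln N}{3s}. \tag{5}$$

**Step 3: the Gaussian increment.** With the derivatives of $F$ evaluated at $x+\sqrt s\,G$,

$$\partial_s^2u_s(x)=\frac{\mathbb E[G^\top\nabla^2F\,G]}{4s}-\frac{\mathbb E[G\cdot\nabla F]}{4s^{3/2}}.$$

Here $G\cdot\nabla F$ and $G^\top\nabla^2F\,G$ are the mean and the variance of the numbers $G_j$ under the weights $\pi_j$. They are bounded in absolute value by $\|G\|_\infty$ and $\|G\|_\infty^2$, respectively.

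By (2), $|\partial_s^2u_s(x)|\le3\ln N/(4s)$ for all $s\ge1$. Hence

$$|u_{s+1}(x)-u_s(x)-\partial_su_s(x)|\le\frac{3\ln N}{8s}.$$

Together with (5), this proves (3).

**Step 4: telescoping.** For $s=1,\dots,n$, apply (3) conditionally with $x=a+\xi_1+\dots+\xi_{n-s}$ and increment $\xi_{n-s+1}$. Take expectations and sum. Since $u_{n+1}(a)=\mathbb Eu_1(a+W)$,

$$|\mathbb Eu_1(a+S)-\mathbb Eu_1(a+W)|\le2(1+\ln n)\ln N.$$

Finally, $0\le F(x)-\max_jx_j\le\ln N$. With $\mathbb EG=0$ and (2), this gives $0\le u_1(x)-\max_jx_j\le\frac52\ln N$. The expected maxima therefore differ by at most $(\frac92+2\ln n)\ln N$, which is at most $5\ln n\ln N$ for $n\ge5$. ∎

## 3. Anti-concentration

For completeness we prove the form of Nazarov's inequality [10] that we need.

**Lemma 3.** *Let $Z$ be a centered Gaussian vector in $\mathbb R^d$ with unit variances, and let $V=\max_j(Z_j-y_j)$, where $y\in\mathbb R^d$. For $\lambda\in\mathbb R$ and $\delta>0$,*

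$$\mathbb P(\lambda<V\le\lambda+\delta)\le\delta\big(\sqrt{2\ln d}+\tfrac12\big).$$

*Proof.* By shifting $y$, take $\lambda=0$. Let $\gamma$ be standard normal with density $\varphi$, and put $r=\sqrt{2\ln d}$. For every real $z$,

$$\varphi(z)=\mathbb E[\gamma\mathbf 1_{\gamma>z}]\le r\,\mathbb P(\gamma>z)+\mathbb E[\gamma\mathbf 1_{\gamma>r}]=r\,\mathbb P(\gamma>z)+\varphi(r).$$

The right side is nonincreasing in $z$, so

$$\mathbb P(z\le\gamma\le z+\delta)\le\delta\,\big(r\,\mathbb P(\gamma>z)+\varphi(r)\big). \tag{6}$$

Let $J$ be the smallest index attaining $V$. Fix $j$ and write $Z_l=\operatorname{Cov}(Z_l,Z_j)Z_j+U_l$, where the vector $U$ is independent of $Z_j$.

All covariances are at most $1$. So, for fixed $U$, increasing $Z_j$ does not decrease any gap $Z_j-Z_l$. Given $U$, the event $\{J=j,\ V>0\}$ therefore says that $Z_j$ lies in an upper half-line, with some endpoint $z\in[y_j,\infty]$. On this event, $V\le\delta$ forces $z\le Z_j\le z+\delta$.

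Apply (6) conditionally on $U$ and average:

$$\mathbb P(J=j,\ 0<V\le\delta)\le\delta\,\big(r\,\mathbb P(J=j)+\varphi(r)\big).$$

Sum over $j$ and use $d\,\varphi(r)=(2\pi)^{-1/2}<\frac12$. ∎

## 4. Proof of Theorem 1

Trimmed means commute with increasing affine maps, and $y$ is arbitrary. We may therefore assume $\mu=0$ and $\sigma_j=1$ for all $j$. Note that $\kappa\ge1$. Put

$$M=e\kappa\,(n/t)^{1/p},\qquad b=\frac M{\sqrt n},\qquad q=\Big(\frac\kappa M\Big)^p\le\frac t{e^2n}.$$

The moment assumption gives

$$\mathbb E\big[|X_{1j}|^r\,\mathbf 1_{|X_{1j}|>M}\big]\le\kappa^pM^{r-p}=qM^r\qquad(r=0,1,2). \tag{7}$$

Let $\tau(x)=\max(-M,\min(x,M))$, and define

$$Y_{ij}=\tau(X_{ij}),\qquad S=n^{-1/2}\sum_i(Y_i-\mathbb EY_i).$$

Let $(Z,W)$ be a centered Gaussian vector with the covariance of $(X_1,Y_1)$. Then $Z\sim N(0,\Sigma)$, and $W$ has the covariance of $S$.

**Step 1: $\|T-S\|_\infty\le7tb$ with probability at least $1-1/n$.**

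Fix $j$. By (7), the probability that $|X_{ij}|>M$ for at least $t$ indices $i$ is at most

$$\binom nt q^t\le\Big(\frac{enq}t\Big)^t\le e^{-t}\le\frac1{nd}.$$

Outside this event, at most $t+m=k$ of the values $\tilde X_{ij}$ lie outside $[-M,M]$. So all values retained by trimming lie in $[-M,M]$, and so does their mean $\bar x=T_j/\sqrt n$.

Consider the sum $\sum_i(\tau(\tilde X_{(i)j})-\bar x)$. The retained terms add up to zero, the lowest $k$ terms lie in $[-2M,0]$, and the highest $k$ lie in $[0,2M]$. The sum is thus at most $2kM$ in absolute value.

Replacing $\tilde X$ by $X$ changes the sum of the clipped values by at most $2mM$. Also $n|\mathbb EY_{1j}|=n|\mathbb E(Y_{1j}-X_{1j})|\le nqM\le tM$ by (7). Since $m\le t$ and $k\le2t$,

$$|T_j-S_j|\le(2k+2m+t)\,b\le7tb.$$

A union bound over $j$ finishes the step.

**Step 2: $\|Z-W\|_\infty\le tb$ with probability at least $1-1/n$.**

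By (7), the centered normal variable $Z_j-W_j$ has variance $\operatorname{Var}(X_{1j}-Y_{1j})\le qM^2\le tb^2/e^2$. Hence

$$\mathbb P(\|Z-W\|_\infty>tb)\le2d\,e^{-e^2t/2}\le de^{-t}\le\frac1n.$$

**Step 3: from expected maxima to probabilities.**

For a vector $x$, write $V_x=\max_j(x_j-y_j)$. Then $(V_x-\lambda)_+$ is a maximum of $d+1$ terms, one of which is $0$. Append a zero coordinate to $S$ and $W$, and apply Proposition 2 with $B=2b$ and $N=d+1\le nd$. For every $\lambda$,

$$|\mathbb E(V_S-\lambda)_+-\mathbb E(V_W-\lambda)_+|\le D:=20\,bL\ln n.$$

For $\delta>0$ and real $v$,

$$\mathbf 1_{v>\lambda+\delta}\le\frac{(v-\lambda)_+-(v-\lambda-\delta)_+}{\delta}\le\mathbf 1_{v>\lambda}.$$

Consequently

$$\mathbb P(V_S>\lambda+\delta)\le\mathbb P(V_W>\lambda)+\frac{2D}\delta,$$

and the same holds with $S$ and $W$ exchanged.

**Step 4: conclusion.**

Since $|V_x-V_{x'}|\le\|x-x'\|_\infty$, Steps 1–3 give

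$$\mathbb P(V_Z>8tb+\delta)-\frac{2D}\delta-\frac2n\le\mathbb P(V_T>0)\le\mathbb P(V_Z>-8tb-\delta)+\frac{2D}\delta+\frac2n.$$

Let $\Delta=|\mathbb P(T\le y)-\mathbb P(Z\le y)|=|\mathbb P(V_T>0)-\mathbb P(V_Z>0)|$. Lemma 3 and $\sqrt{2\ln d}+\frac12\le2\sqrt L$ yield

$$\Delta\le2\sqrt L\,(8tb+\delta)+\frac{2D}\delta+\frac2n.$$

Choose $\delta^2=D/\sqrt L$. Since $t\ge2$ and $b\ge n^{-1/2}$, we have $2/n\le tb\sqrt L$, and so

$$\Delta\le18\,(bL^{3/2}\ln n)^{1/2}+17\,tb\sqrt L.$$

It remains to substitute the value of $b$. Put $\eta=\kappa\,(L^{3-2/p}/n^{1-2/p})^{1/2}$. From $L\le t\le\max(\varepsilon n,2L)$ we get

$$bL^{3/2}\le e\eta,\qquad tb\sqrt L=e\kappa\,(t/n)^{1-1/p}\sqrt{nL}\le e\kappa\,\varepsilon^{1-1/p}\sqrt{nL}+2e\eta.$$

Thus

$$\Delta\le30\sqrt{\eta\ln n}+93\,\eta+47\,\kappa\,\varepsilon^{1-1/p}\sqrt{nL}.$$

The first term in Theorem 1 equals $35\sqrt{\eta\ln n}$. If $\sqrt\eta\ge1/30$, this exceeds $1$ and there is nothing to prove. Otherwise $93\eta\le4\sqrt{\eta\ln n}$, and the theorem follows. ∎
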